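# Structure, Semantics and Choice

Claude

*Autonomous unpublished manuscript*

## Lay summary

A kind of algebraic structure can be described by listing its operations and laws, or by exhibiting all of its examples. Each description produces the other, and one hopes that after a single round trip nothing changes any more. Avery showed that this is so when the objects carrying the structure are very simple, such as sets or vector spaces. We find exactly when it is so, for a wide range of underlying objects. The answer is a form of the axiom of choice.

## Abstract

For a locally small category $\mathcal B$, Avery constructed a structure–semantics adjunction between categories over $\mathcal B$ and topological proto-theories. Assuming finite products and "enough subobjects", he proved that it is idempotent, so that complete topological proto-theories form a convenient category of monads. He asked which other conditions would suffice.

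We prove his theorem under a strictly weaker hypothesis, and show that for locally presentable $\mathcal B$ the new hypothesis is also necessary. For such $\mathcal B$, each of his two conclusions holds if and only if every regular epimorphism $a\to q$ that admits some morphism $q\to a$ is split. Both therefore fail for groups, abelian groups, commutative rings, posets and categories.

The criterion for idempotency extends to further bases, including topological spaces. It does not extend to all complete and cocomplete categories: the opposite of the Sierpiński topos violates it, and yet has an idempotent adjunction.

## 1 Introduction

This paper is about the range of validity of the main theorem of Avery's thesis [1]. We first weaken its hypothesis, and then ask whether what remains is necessary.

### 1.1 A convenient category of monads

A monad on $\mathcal B$ can be recovered from its category of algebras, but a functor into $\mathcal B$ need not have a best monadic approximation. With large theories in the style of Linton [7], best approximations exist but recovery can fail. To obtain both, Avery topologises the sets of operations, in analogy with profinite groups. This gives an adjunction

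$$\operatorname{Str}\colon \mathbf{CAT}/\mathcal B\ \rightleftarrows\ \mathbf{PTh}_t(\mathcal B^{\mathrm{op}})^{\mathrm{op}}\ \colon\!\operatorname{Sem}.$$

When it is idempotent, the theories that it fixes form a *convenient category of monads*: they include the monads, and their semantics functor is full and faithful with a left adjoint.

Avery proves idempotency when $\mathcal B$ has finite products and enough subobjects [1, Theorem 9.4.7]. His examples are sets and vector spaces, their finite versions, and complete lattices. He leaves open how essential the hypothesis is, and asks for other sufficient conditions [1, Question 11.3.2].

Idempotency results have since been proved in neighbouring settings. Bourke and Garner [2] treat pretheories with a small category of arities. Lucyshyn-Wright and Parker [8] treat enriched theories with free algebras and tractable functors. Rogers [9] studies the completion of a topological monoid through its continuous actions on sets. These results do not decide Avery's question, and I know of no earlier base for which his topological adjunction was shown not to be idempotent.

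### 1.2 The role of choice

Say that $\mathcal B$ satisfies **inhabited choice** if

> every regular epimorphism $a\to q$ with $\mathcal B(q,a)\neq\varnothing$ has a section.

The proviso resembles the one in Lawvere's axiom of choice for the category of sets [6].

Our main result is Theorem 5.1.1. For locally presentable $\mathcal B$, it says that the following are equivalent: the adjunction is idempotent; complete topological proto-theories form a convenient category of monads; $\mathcal B$ satisfies inhabited choice.

Sufficiency is proved in Section 3 by refining Avery's argument. It applies to bases that his theorem excludes, such as $\mathbf{Set}^{\mathrm{op}}$.

Necessity is proved in Section 4 and is the main work. From a non-split regular epimorphism we build a class of algebras with a family of constants that eventually satisfy an equation. An operation defined only on solutions of that equation can be applied to the family, and the result is a natural constant. We then construct a continuous model of the whole theory of the class in which this constant has the wrong value.

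### 1.3 Further work

The proof of necessity uses either additivity or a size condition on coproducts. Section 6 shows that some such assumption is unavoidable. I do not have a criterion valid for every base, and Section 7 records what is left open.

## 2 Background material

Section 2.1 fixes size conventions and Section 2.2 recalls Avery's adjunction. Section 2.3 gives the test for idempotency that we shall use.

### 2.1 Set-theoretic preliminaries

As in [1], we work in ZFC with a Grothendieck universe. Its elements, and sets in bijection with them, are *small*. The objects of $\mathbf{CAT}$ are categories with an arbitrary set of morphisms. The base $\mathcal B$ is always locally small. A morphism $b\to z$ is called a *$b$-point* of $z$, and a *sieve* on $z$ is a sub-presheaf of $\mathcal B(-,z)$.

### 2.2 The topological structure–semantics adjunction

The following unpacks [1, Section 9.1]. We omit Avery's subscript $t$ from the functors.

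**Definition 2.2.1.** A **topological proto-theory** is a category $\mathcal L$ enriched in topological spaces, with a bijective-on-objects functor $L\colon\mathcal B^{\mathrm{op}}\to\mathcal L$. We identify the objects of the two categories. An element of $\mathcal L(b,c)$ is an **operation** of arity $b$ and shape $c$.

A **model** is an object $z$ with a function $\ell^z\colon\mathcal B(b,z)\to\mathcal B(c,z)$ for each $\ell\in\mathcal L(b,c)$, such that:

- (M1) $(Lf)^z(x)=xf$;
- (M2) $(\ell'\ell)^z=\ell'^z\circ\ell^z$;
- (M3) for each $x$, the function $\ell\mapsto\ell^z(x)$ is locally constant.

Homomorphisms are the morphisms of $\mathcal B$ that commute with all operations. The forgetful functor from models to $\mathcal B$ is $\operatorname{Sem}(L)$.

**Definition 2.2.2.** For $U\colon\mathcal M\to\mathcal B$, the theory $\operatorname{Str}(U)$ has hom-spaces

$$\operatorname{Th}(U)(b,c)=\operatorname{Nat}\bigl(\mathcal B(b,U-),\mathcal B(c,U-)\bigr).$$

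A basic neighbourhood of $\ell$ consists of the operations that agree with $\ell$ at finitely many given points $b\to Um_i$. We write $\overline U=\operatorname{Sem}\operatorname{Str}(U)$.

The unit $\eta_U\colon U\to\overline U$ regards each object of $\mathcal M$ as a model of $\operatorname{Th}(U)$. The counit $E_L$ sends an operation to the family of its interpretations. We call $U$ **fixed** if $\eta_U$ is invertible, and $L$ **complete** if $E_L$ is invertible.

As in any adjunction, $\operatorname{Sem}$ restricts to a dual equivalence between complete theories and fixed functors. For every locally small $\mathcal B$, monads give complete theories whose models are their algebras, so monadic functors are fixed [1, Proposition 9.2.3 and the proof of Proposition 10.1.1]. Thus *the complete theories form a convenient category of monads exactly when the fixed functors form a reflective subcategory of $\mathbf{CAT}/\mathcal B$*. This is the case whenever the adjunction is idempotent.

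**Lemma 2.2.3.** *Let $U\colon\mathcal M\to\mathcal B$, and consider models of $\operatorname{Th}(U)$.*

1. *If $c=\coprod_i c_i$, then any operations $\ell_i\in\operatorname{Th}(U)(b,c_i)$ are the components of a unique operation of shape $c$, their* tuple*. Every model interprets tuples componentwise.*
2. *If $\mathcal B$ has finite products, then a finite product of models is a model, with operations defined componentwise.*
3. *If a representable sieve on a model $p$ is closed under the operations of $\operatorname{Th}(U)$, then it is closed under those of $\operatorname{Th}(\overline U)$.*

*Proof.* Tuples are formed pointwise, and their components are their composites with the images under $L$ of the coproduct injections. So (1) follows from (M1) and (M2). Part (2) holds because a finite tuple of locally constant functions is locally constant.

For (3), let the monomorphism $i\colon s\to p$ represent the sieve. The operations of $p$ restrict to $s$, making $s$ a model and $i$ a homomorphism. Every operation of $\operatorname{Th}(\overline U)$ commutes with $i$. ∎

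In particular, suppose that an identity is built from operations by composing and tupling. If it holds on $\mathcal M$, then it holds in every model of $\operatorname{Th}(U)$.

### 2.3 Idempotency

For an operation $\gamma$ of $\operatorname{Th}(\overline U)$, write $\gamma_z$ for its component at a model $z$. Write $\gamma|$ for its restriction along $\eta_U$, which is an operation of $\operatorname{Th}(U)$.

**Lemma 2.3.1.** *The following are equivalent.*

1. *The adjunction is idempotent.*
2. *For every $U$, the map $\gamma\mapsto\gamma|$ is injective.*
3. *For every $U$, every model $z$ of $\operatorname{Th}(U)$ and every $\gamma\in\operatorname{Th}(\overline U)(z,c)$, we have $\gamma_z(1_z)=(\gamma|)^z(1_z)$.*

*Proof.* Idempotency means that each restriction functor $\operatorname{Str}(\eta_U)$ is invertible. By a triangle identity, it has the continuous section $E_{\operatorname{Str}U}$. So it is invertible if and only if it is injective, and this holds if and only if $\gamma_z(x)=(\gamma|)^z(x)$ for all $\gamma$, $z$ and $x$. Replacing $\gamma$ by $\gamma\circ Lx$ reduces the last condition to the case $x=1_z$. ∎

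## 3 Categories with enough inhabited subobjects

In Section 3.1 we relax Avery's hypothesis and relate the result to inhabited choice. In Section 3.2 we show that the relaxed hypothesis still gives idempotency.

### 3.1 Inhabited sieves

**Definition 3.1.1.** A sieve $P$ on $x$ is **product-preserving** if a morphism from a small coproduct to $x$ lies in $P$ whenever all its components do. It is **inhabited** if it contains an endomorphism of $x$. The category $\mathcal B$ has **enough inhabited subobjects** if every inhabited product-preserving sieve is representable.

Deleting the word "inhabited" gives Avery's notion of enough subobjects.

**Lemma 3.1.2.**

1. *If $\mathcal B$ has enough inhabited subobjects, then it satisfies inhabited choice. If it has enough subobjects, then all its regular epimorphisms split.*
2. *If $\mathcal B$ is finitely complete, cocomplete and well-powered, and satisfies inhabited choice, then it has enough inhabited subobjects.*

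*Proof.* (1) Let $e\colon a\to q$ be a regular epimorphism. The morphisms that factor through $e$ form a product-preserving sieve, which is inhabited if there is a morphism $q\to a$. Suppose that a monomorphism $i$ represents this sieve. Then $e$ factors through $i$, so $i$ is invertible. Since $i$ also factors through $e$, the morphism $e$ splits.

(2) Let $P$ be a product-preserving sieve on $x$ containing an endomorphism $n$. Given $f\colon c\to x$ in $P$, put $f'=[f,n]\colon c+x\to x$, which lies in $P$. Write $f'=ie$, where $e\colon c+x\to s$ is the coequaliser of the kernel pair of $f'$.

There is a morphism $s\to x\to c+x$, so $e$ has a section $g$. Then $i=f'g$ lies in $P$. It is monic, because $f'gu=f'gv$ implies $egu=egv$. Hence every member of $P$ factors through a monomorphism in $P$.

Apply this to the copairing of a small representative set of the monomorphisms in $P$. We obtain one monomorphism in $P$ through which all of $P$ factors, and it represents $P$. ∎

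**Example 3.1.3.** In a Boolean Grothendieck topos, every subobject $Q\rightarrowtail A$ has a complement. It is therefore a retract as soon as there is a morphism $A\to Q$. So the opposite of such a topos has enough inhabited subobjects. If the topos is non-degenerate, then $0\to1$ has no retraction, and the opposite does not have enough subobjects. This applies to $\mathbf{Set}^{\mathrm{op}}$.

**Example 3.1.4.** The two conditions also differ for locally finitely presentable categories. Take the quasivariety of sets with constants $0,1$ satisfying $0=1\Rightarrow x=y$. Its regular epimorphisms are the surjections. Those that fail to split go from a non-trivial algebra to the trivial one, and they admit no morphism in the opposite direction.

### 3.2 Idempotency of the adjunction

Regarding the orbit of a point as a product-preserving sieve is Avery's idea [1, Proposition 9.4.6]. Here we use only the orbit of a split monomorphism, which is automatically inhabited.

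**Theorem 3.2.1.** *If $\mathcal B$ has finite products and enough inhabited subobjects, then the topological structure–semantics adjunction is idempotent.*

*Proof.* Take $U$, $z$ and $\gamma$ as in Lemma 2.3.1(3). By (M3), there are finitely many points $g_i\colon z\to Um_i$ such that every $\ell\in\operatorname{Th}(U)(z,c)$ agreeing with $\gamma|$ at all the $g_i$ satisfies $\ell^z(1_z)=(\gamma|)^z(1_z)$.

Form the model $p=z\times\prod_iUm_i$ and its point $f=(1_z,(g_i))\colon z\to p$. Put

$$P(b)=\{\ell^p(f)\mid \ell\in\operatorname{Th}(U)(z,b)\}.$$

This is a sieve on $p$ that is closed under the operations. It is product-preserving because tuples exist. It contains $f$, and hence the endomorphism $f\circ\mathrm{pr}_z$ of $p$. So it is representable.

By Lemma 2.2.3(3), $\gamma_p(f)=\ell^p(f)$ for some $\ell\in\operatorname{Th}(U)(z,c)$. Projecting to $Um_i$ shows that $\ell$ agrees with $\gamma|$ at $g_i$. Projecting to $z$ then gives $\gamma_z(1_z)=\ell^z(1_z)=(\gamma|)^z(1_z)$. ∎

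## 4 The failure of idempotency

This section turns a failure of inhabited choice into a failure of idempotency. Section 4.1 introduces the size condition that we need, and Section 4.2 defines two categories of algebras. Section 4.3 constructs a non-standard model, and Section 4.4 draws the consequences.

### 4.1 Bounded supports

**Definition 4.1.1.** A subset $J\subseteq I$ **supports** a morphism $f\colon c\to\coprod_{i\in I}b_i$ if $uf=vf$ whenever $u$ and $v$ agree on the summands indexed by $J$.

A category with small coproducts has **bounded supports** if there are a small infinite regular cardinal $\kappa$ and a separating class $\mathcal G$ of objects with the following property: every morphism from a member of $\mathcal G$ into a small coproduct has a support of cardinality less than $\kappa$.

**Example 4.1.2.** A locally $\kappa$-presentable category has bounded supports. Take $\mathcal G$ to be the $\kappa$-presentable objects, and write a coproduct as the $\kappa$-filtered colimit of its subcoproducts with fewer than $\kappa$ summands. The category $\mathbf{Top}$ has bounded supports, with $\mathcal G$ consisting of the one-point space.

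### 4.2 Marked and linked objects

In Sections 4.2 and 4.3, assume that $\mathcal B$ has binary products, small coproducts and bounded supports, with $\kappa$ and $\mathcal G$ as above. Fix morphisms

$$r_0,r_1\colon r\to a,\qquad e\colon a\to q,\qquad h\colon q\to a,$$

such that $e$ is the coequaliser of $r_0,r_1$ and has no section. In particular $eh\ne1_q$.

For $k\le\kappa$, put

$$q_k=\coprod_{i<k}a\ +\coprod_{k\le i<\kappa}q,\qquad \bar a=q_\kappa .$$

For $k\le j\le\kappa$, let $e_{jk}\colon q_j\to q_k$ be $e$ on the summands with $k\le i<j$ and the identity on the others. Put $e_k=e_{\kappa k}$. Let $\nabla\colon\bar a\to q$ have all its components equal to $e$.

Write $A(Z)=\mathcal B(\bar a,Z)$. For $k<\kappa$, let $Q_k(Z)\subseteq A(Z)$ consist of the points that factor through the epimorphism $e_k$. We identify $Q_k(Z)$ with $\mathcal B(q_k,Z)$. These subsets increase with $k$.

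**Definition 4.2.1.** A **marked object** is an object $Z$ with a point $t\in\bigcup_{k<\kappa}Q_k(Z)$.

A **linked object** is a marked object with functions

$$w_k\colon Q_k(Z)\to A(Z),\qquad v_{kj}\colon Q_k(Z)\times A(Z)\to A(Z)\qquad(k<j<\kappa)$$

such that

$$v_{kj}(y,y)=w_k(y),\qquad v_{kj}(y,t)=w_j(y)\qquad\text{for all }y\in Q_k(Z),\tag{1}$$

$$w_k(t)=t\qquad\text{whenever }t\in Q_k(Z).\tag{2}$$

Morphisms preserve all of the structure. We write $V\colon\mathcal N\to\mathcal B$ and $W\colon\mathcal K\to\mathcal B$ for the forgetful functors from marked and linked objects respectively.

The operations $v_{kj}$ are an instance of the standard device for enforcing a conditional equation through an auxiliary operation. By (1) alone, $w_k(t)=v_{kj}(t,t)=w_j(t)$ whenever $t\in Q_k(Z)$.

We regard $t$ as an operation whose arity is the initial object $0$. The operations $w_k$ and $v_{kj}$ have arities $q_k$ and $q_k+\bar a$. All of them have shape $\bar a$.

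**Lemma 4.2.2.** *If $z$ is a model of $\operatorname{Th}(V)$ or of $\operatorname{Th}(W)$, then $t^z\in Q_k(z)$ for some $k<\kappa$.*

*Proof.* For $k\le\kappa$, let $n_k\colon\coprod_{i<\kappa}r\to\bar a$ be $r_0$ on the summands $i<k$ and $r_1$ on the rest. For $k<\kappa$, a point $y$ lies in $Q_k$ if and only if $yn_k=yn_\kappa$. Hence the net of operations $(tn_k)_{k<\kappa}$ converges to $tn_\kappa$. By (M3), $t^zn_k=t^zn_\kappa$ for all large $k<\kappa$. ∎

For $b\in\mathcal B$ and $j<\kappa$, let $X_j(b)$ be $b+q_j$, marked by $e_j$ followed by the second injection. Let $\iota_j\colon b\to X_j(b)$ be the first injection. If the mark of $Z$ lies in $Q_j(Z)$, then every $b$-point of $Z$ extends uniquely along $\iota_j$ to a morphism of marked objects. In particular we have

$$\pi_j=b+e_{j0}\colon X_j(b)\to X_0(b).$$

**Lemma 4.2.3.** *Suppose that there is a morphism $\beta\colon b\to a$, and let $k<j<\kappa$. Then $\pi_j$ sends no element of $Q_k(X_j(b))$ to the mark of $X_0(b)$.*

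*Proof.* The $k$-th component of such an element would give a morphism $s\colon q\to b+q_j$ for which $\pi_js$ is the injection of the $k$-th summand of $q_0$.

Define $\rho\colon b+q_j\to a$ to be $\beta$ on $b$, the identity on the $k$-th summand, $he$ on the other copies of $a$, and $h$ on the copies of $q$. Define $\rho'\colon b+q_0\to q$ to be $e\beta$ on $b$, the identity on the $k$-th summand, and $eh$ on the others. Then $e\rho=\rho'\pi_j$. Hence $e\rho s=1_q$, which is impossible. ∎

### 4.3 A non-standard model

We shall construct a model of $\operatorname{Th}(W)$ that violates (2). We do not need to know all the operations of $\operatorname{Th}(W)$, only their form on certain test objects.

**Definition 4.3.1.** For a marked object $X$, consider symbols of two kinds:

- *vertices* $(k,y)$, with $k<\kappa$ and $y\in Q_k(X)$;
- *edges* $(k,j,y,y')$, with $k<j<\kappa$, $y\in Q_k(X)$ and $y'\in A(X)$.

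Let $F(X)$ be the set of symbols modulo the equivalence relation generated by

$$(k,j,y,y)\sim(k,y),\qquad (k,j,y,t)\sim(j,y).$$

We denote classes by square brackets.

This defines a functor $F\colon\mathcal N\to\mathbf{Set}$. Equivalent symbols have the same entry $y$, which gives a natural map $F(X)\to A(X)$, written $u\mapsto|u|$. The vertices $(k,t)$ all lie in one class $\tau$. It satisfies $|\tau|=t$ and is preserved by morphisms of marked objects.

**Lemma 4.3.2.** *Let $u\in F(X)$ with $u\neq\tau$. There is $k<\kappa$ such that $|u'|\in Q_k(X')$ whenever $\psi\colon X'\to X$ is a morphism of marked objects with $F\psi(u')=u$.*

*Proof.* An edge is directly related to two vertices only if it has the form $(k,j,t,t)$. So $u$ is either a single edge, or consists of one vertex $(n,y)$ together with edges of the forms $(n,j,y,y)$ and $(i,n,y,t)$, where $i<n$. In both cases, the first indices of the members of $u$ are bounded by some $k<\kappa$. A symbol representing $u'$ is sent by $\psi$ to a member of $u$ with the same first index. Hence $|u'|\in Q_k(X')$. ∎

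**Definition 4.3.3.** Let $X$ be a marked object, $Y$ an object, and $\omega\colon F(X)\to\mathcal B(q,Y)$ any function. For $u\in F(X)$, put

$$\langle u\rangle=(|u|,\ \omega(u)\nabla)\in A(X\times Y).$$

The **test object** $X\times_\omega Y$ is $X\times Y$ with

$$t=\langle\tau\rangle,\qquad w_k(y)=\langle[k,y_X]\rangle,\qquad v_{kj}(y,y')=\langle[k,j,y_X,y'_X]\rangle,$$

where the subscript denotes the component in $X$.

Since $\omega(\tau)\nabla\in Q_0(Y)$, this is a marked object. Equations (1) and (2) hold by the definition of $F$, so it is linked. Suppose that $\phi\colon X\to X'$ preserves marks and $\psi\colon Y\to Y'$ satisfies $\psi\,\omega(u)=\omega'(F\phi(u))$ for all $u$. Then $\phi\times\psi$ is a morphism of test objects.

Let $\ell\in\operatorname{Th}(W)(b,c)$ and let $x$ be a $b$-point of a marked object $X$. Form the test object whose second factor is $b+F(X)\cdot q$, where the dot denotes a copower and $\omega$ is the family of coproduct injections. Evaluate $\ell$ at the point whose components are $x$ and the injection of $b$. Call the result $(\ell_1(x),\ell_2(x))$, so that

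$$\ell_1(x)\colon c\to X,\qquad \ell_2(x)\colon c\to b+F(X)\cdot q .$$

Naturality of $\ell$ along $1_X\times[y,\omega]$ shows that, in any test object $X\times_\omega Y$,

$$\ell(x,y)=\bigl(\ell_1(x),\ [y,\omega]\,\ell_2(x)\bigr).\tag{3}$$

For a morphism $\phi$ of marked objects, naturality along $\phi\times(b+F\phi\cdot q)$ gives

$$\ell_1(\phi x)=\phi\,\ell_1(x),\qquad \ell_2(\phi x)=(b+F\phi\cdot q)\,\ell_2(x).\tag{4}$$

**Proposition 4.3.4.** *There is a model $d$ of $\operatorname{Th}(W)$, with underlying object $q$, in which $t^d=\nabla$ and every $w_k^d$ is constant with value $eh\nabla$.*

*Proof.* Define $\chi_b\colon F(X_0(b))\to\mathcal B(q,q)$ by $\chi_b(\tau)=1_q$ and $\chi_b(u)=eh$ for $u\neq\tau$. For $\ell\in\operatorname{Th}(W)(b,c)$ and $y\colon b\to q$, put

$$\ell^d(y)=[y,\chi_b]\,\ell_2(\iota_0).$$

By (3), this is the second component of the value of $\ell$ at the single point $(\iota_0,y)$ of the test object $X_0(b)\times_{\chi_b}q$. This proves (M1) and (M3).

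It also gives $t^d=\chi_0(\tau)\nabla=\nabla$ and $w_k^d(y)=\chi_{q_k}[k,\iota_0e_k]\,\nabla$. There is a morphism $q_k\to a$, and $\iota_0e_k$ is the image under $\pi_{k+1}$ of $\iota_{k+1}e_k\in Q_k(X_{k+1}(q_k))$. So $\iota_0e_k$ is not the mark, by Lemma 4.2.3. Thus $[k,\iota_0e_k]\ne\tau$, and $w_k^d(y)=eh\nabla$.

It remains to prove (M2). Let $\sigma\in\operatorname{Th}(W)(b,b')$, $\ell\in\operatorname{Th}(W)(b',c)$ and $y\colon b\to q$, and put $y'=\sigma^d(y)$. Write $X_j,\iota_j,\pi_j,\chi$ for the data built from $b$, and use primes for the data built from $b'$.

Put $s_j=\sigma_1(\iota_j)\colon b'\to X_j$, and let $\phi_j\colon X'_j\to X_j$ be the morphism of marked objects that extends it. By (4), $\pi_js_j=s_0$. Hence

$$\pi_j\phi_j=\phi_0\pi'_j .$$

In $X_0\times_\chi q$ we have $\sigma(\iota_0,y)=(s_0,y')$, and $s_0=\phi_0\iota'_0$. So, writing $\lambda=\ell_2(\iota_0')$, equations (3) and (4) give

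$$(\ell\sigma)^d(y)=[y',\chi]\,\ell_2(s_0)=[y',\chi\circ F\phi_0]\,\lambda .$$

We must therefore prove that

$$[y',\chi\circ F\phi_0]\,\lambda=[y',\chi']\,\lambda.\tag{5}$$

The functions $\chi\circ F\phi_0$ and $\chi'$ agree outside the set

$$D=\{u\in F(X'_0)\mid u\ne\tau,\ F\phi_0(u)=\tau\}.$$

Let $I_j\subseteq F(X'_0)$ be the image of $F\pi'_j$. We claim that each $u\in D$ lies outside $I_j$ for all large $j$. Choose $k$ for $u$ as in Lemma 4.3.2, and suppose that $u=F\pi'_j(u')$ with $j>k$. Then $\phi_j|u'|\in Q_k(X_j)$, and

$$\pi_j\phi_j|u'|=\phi_0|u|=|F\phi_0(u)|=t.$$

Since $hy$ is a morphism $b\to a$, this contradicts Lemma 4.2.3. The claim follows.

Now let $f\colon c_0\to c$ with $c_0\in\mathcal G$. The morphism $\lambda f$ is supported by the summand $b'$ together with a set $S\subseteq F(X'_0)$ of cardinality less than $\kappa$. By the claim and the regularity of $\kappa$, there is $j<\kappa$ with $S\cap D\cap I_j=\varnothing$. By (4),

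$$\lambda=(b'+F\pi'_j\cdot q)\,\ell_2(\iota'_j),$$

so $\lambda f$ is also supported by $b'$ together with $I_j$.

Let $\chi''$ equal $\chi'$ on $S$ and $\chi\circ F\phi_0$ elsewhere. Then $\chi''$ agrees with $\chi\circ F\phi_0$ on $I_j$. Using the two supports in turn, we obtain

$$[y',\chi']\,\lambda f=[y',\chi'']\,\lambda f=[y',\chi\circ F\phi_0]\,\lambda f .$$

Since $\mathcal G$ is separating, (5) follows. ∎

### 4.4 Consequences for the adjunction

**Theorem 4.4.1.** *Let $\mathcal B$ have binary products and small coproducts, and suppose that it either has bounded supports or is additive. If the topological structure–semantics adjunction is idempotent, then $\mathcal B$ satisfies inhabited choice.*

*Proof.* Suppose that inhabited choice fails, and assume first that $\mathcal B$ has bounded supports.

Let $z$ be any model of $\operatorname{Th}(W)$. The identities (1) hold in $z$, and $t^z\in Q_k(z)$ for all large $k$ by Lemma 4.2.2. So $w_k^z(t^z)$ is defined and independent of $k$ for all large $k$. Call this value $\gamma_z$. It is preserved by homomorphisms, so $\gamma\in\operatorname{Th}(\overline W)(0,\bar a)$.

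By (2), $\gamma|=t$. But $\gamma_d=eh\nabla$ differs from $t^d=\nabla$, because $e$ is epic and $eh\neq1_q$. Thus $\gamma$ and $E_{\operatorname{Str}W}(t)$ are distinct operations with the same restriction. By Lemma 2.3.1, the adjunction is not idempotent.

Now assume that $\mathcal B$ is additive, and take $\kappa=\aleph_0$. Bounded supports were used only to prove (5). We change $\chi_b$ so that (5) holds for a simpler reason.

Let $\mathrm{in}_n\colon a\to\bar a$ be the $n$-th injection, and let $\mathrm{pr}_n\colon X_0(b)\to q$ be the projection onto the $n$-th summand of $q_0$. The set $H=\{efe\mid f\colon q\to a\}$ is a subgroup of $\mathcal B(a,q)$ that does not contain $e$. Put $\chi_b(u)=1_q$ if

$$\mathrm{pr}_n\,|u|\,\mathrm{in}_n\in e+H\quad\text{for all large }n,$$

and put $\chi_b(u)=eh$ otherwise. These composites equal $e$ for $u=\tau$ and vanish for $u=[k,\iota_0e_k]$. So $t^d$ and $w_k^d$ are as before.

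In the notation of Proposition 4.3.4, the morphism $\mathrm{pr}_n\phi_0-\mathrm{pr}_n\colon X_0'\to q$ vanishes on $q_0$. On $b'$ it is $\mathrm{pr}_ns_0=\mathrm{pr}_n\pi_{n+1}s_{n+1}$, which has the form $ef$. For each $u\in F(X_0')$ and all large $n$, the morphism $|u|\,\mathrm{in}_n$ has the form $f'e$. Hence $(\mathrm{pr}_n\phi_0-\mathrm{pr}_n)\,|u|\,\mathrm{in}_n\in H$ for all large $n$. It follows that $\chi\circ F\phi_0=\chi'$, which gives (5). The rest of the argument is unchanged. ∎

The failure of idempotency does not by itself prevent the complete theories from being convenient. To rule this out, we express $W$ as a limit of fixed functors.

**Lemma 4.4.2.** *Under the assumptions of Section 4.2, the functor $V\colon\mathcal N\to\mathcal B$ is fixed.*

*Proof.* For $\ell\in\operatorname{Th}(V)(b,c)$, let $\ell^{(k)}\colon c\to X_k(b)$ be its value at $\iota_k$. Any finitely many values of $\ell$ are determined by a single $\ell^{(k)}$. So the sets $\{\ell'\mid\ell'^{(k)}=\ell^{(k)}\}$ form a neighbourhood base at $\ell$.

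Call an operation *explicit* if it has the form $x\mapsto[x,t]f$ for some $f\colon c\to b+\bar a$. We show that explicit operations are dense when $c\in\mathcal G$.

Given $\ell$ and $k$, choose $j$ with $k\le j<\kappa$ such that $\ell^{(k)}$ is supported by $b$ and the summands of index less than $j$. Let $\rho\colon q_j\to\bar a$ be the identity on the summands $i<j$ and $h$ on the rest. Let $\varepsilon\colon q_k\to q_k$ be the identity on the summands $i<j$ and $eh$ on the rest. Then $e_k\rho=\varepsilon e_{jk}$. The explicit operation given by $f=(b+\rho)\ell^{(j)}$ takes the following value at $\iota_k$:

$$(b+e_k\rho)\,\ell^{(j)}=(b+\varepsilon)\,\ell^{(k)}=\ell^{(k)} .$$

This proves density.

Let $z$ be a model of $\operatorname{Th}(V)$. By Lemma 4.2.2, $(z,t^z)$ is a marked object. The models $z$ and $\eta_V(z,t^z)$ interpret explicit operations in the same way. By density and (M3), they agree on all operations with shape in $\mathcal G$. Since $\mathcal G$ is separating, they are equal.

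So $\eta_V$ is surjective on objects. It is injective on objects and full because $t$ is an operation, and it is faithful because $V$ is. ∎

**Theorem 4.4.3.** *If $\mathcal B$ is locally presentable and does not satisfy inhabited choice, then the semantics functor on complete topological proto-theories has no left adjoint.*

*Proof.* If it had one, the fixed functors would form a replete reflective subcategory of $\mathbf{CAT}/\mathcal B$. They would then be closed under limits.

Let $\operatorname{Op}(b,c)$ be the category of objects $Z$ equipped with a function $\mathcal B(b,Z)\to\mathcal B(c,Z)$. These are the algebras for the accessible endofunctor $\mathcal B(b,-)\cdot c$. The algebras for an accessible endofunctor of a locally presentable category are monadic over that category [5]. So $\operatorname{Op}(b,c)$ is fixed.

Let $\mathcal K_0$ be the product in $\mathbf{CAT}/\mathcal B$ of $\mathcal N$, the categories $\operatorname{Op}(q_k,\bar a)$ for $k<\kappa$, and the categories $\operatorname{Op}(q_k+\bar a,\bar a)$ for $k<j<\kappa$. Its objects are the structures $(Z,t,w,v)$, with neither (1) nor (2) imposed.

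Each side of each identity in (1) defines a functor $\mathcal K_0\to\operatorname{Op}(q_k,\bar a)$ over $\mathcal B$. Their joint equaliser is the full subcategory $\mathcal K_1$ on which (1) holds. The mark $t$ and the eventual value of $w_k(t)$ define two functors $\mathcal K_1\to\operatorname{Op}(0,\bar a)$, and their equaliser is $\mathcal K$.

By Lemma 4.4.2 and closure under limits, $W$ would therefore be fixed. But the model $d$ violates (2), so it is not in the image of $\eta_W$. ∎

## 5 A criterion for idempotency

We now combine the preceding two sections, and then apply the result to familiar categories.

### 5.1 The criterion

**Theorem 5.1.1.** *Let $\mathcal B$ be locally small, finitely complete, cocomplete and well-powered, and suppose that it either has bounded supports or is additive. The following are equivalent.*

1. *The topological structure–semantics adjunction for $\mathcal B$ is idempotent.*
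2. *$\mathcal B$ has enough inhabited subobjects.*
3. *Every regular epimorphism $a\to q$ with $\mathcal B(q,a)\ne\varnothing$ splits.*

*Every locally presentable category satisfies the hypotheses, and for such a category these conditions are also equivalent to:*

4. *The complete topological proto-theories form a convenient category of monads on $\mathcal B$.*

*Proof.* Lemma 3.1.2 gives $(3)\Rightarrow(2)$, Theorem 3.2.1 gives $(2)\Rightarrow(1)$, and Theorem 4.4.1 gives $(1)\Rightarrow(3)$.

Locally presentable categories are complete, cocomplete and well-powered [3], and they have bounded supports by Example 4.1.2. We saw $(1)\Rightarrow(4)$ in Section 2.2, and Theorem 4.4.3 gives $(4)\Rightarrow(3)$. ∎

### 5.2 Examples

**Corollary 5.2.1.**

1. *For the category of modules over a ring $R$, or its opposite, the adjunction is idempotent if and only if $R$ is semisimple.*
2. *For a Grothendieck topos, it is idempotent if and only if every epimorphism splits.*
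3. *It is not idempotent for groups, commutative rings, posets, small categories or topological spaces.*

*Proof.* (1) Zero morphisms exist, so inhabited choice says that every short exact sequence splits.

(2) If $e\colon a\to q$ is epic, then so is $e+1\colon a+1\to q+1$, and there is a morphism $q+1\to1\to a+1$. A section of $e+1$ restricts to a section of $e$. So inhabited choice holds exactly when all epimorphisms split.

(3) For groups use $\mathbb Z\to\mathbb Z/2$, and for commutative rings use $\mathbb Z[x]\to\mathbb Z[x]/(x^2)$. In the other three cases, glue two arrows, or two closed intervals, end to end. Each of these quotient maps admits a morphism in the opposite direction but has no section. ∎

The table summarises the examples, including one from the next section.

| Base category | Idempotent? | Source |
|---|---|---|
| Sets; vector spaces | yes | [1] |
| Opposite of a Boolean Grothendieck topos | yes | 3.1.3, 3.2.1 |
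| $R$-modules | exactly when $R$ is semisimple | 5.2.1 |
| Grothendieck topos | exactly when epimorphisms split | 5.2.1 |
| Groups, commutative rings, posets, categories, spaces | no | 5.2.1 |
| Opposite of the Sierpiński topos | yes | 6.2.2 |

## 6 Opposites of toposes

It is natural to expect Theorem 5.1.1 to hold for all complete, cocomplete and well-powered categories. This section shows that it does not. Section 6.1 introduces a substitute for sections of epimorphisms, and Section 6.2 proves that it gives idempotency.

### 6.1 Patching maps

Let $\mathcal E$ be a Grothendieck topos with subobject classifier $\Omega$. For $x,y\colon Z\to c$ in $\mathcal E$, write $[x=y]\colon Z\to\Omega$ for the map classifying their equaliser.

**Definition 6.1.1.** A **patching map** on $c\in\mathcal E$ is a morphism $\operatorname{pat}\colon c\times\Omega\times c\to c$ such that, for all generalised elements,

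$$\operatorname{pat}(x,\top,y)=x,\qquad \operatorname{pat}(x,s,y)=y\quad\text{whenever }s\le[x=y].$$

This is modelled on the discriminator and switching operations of universal algebra.

**Lemma 6.1.2.** *Every object of the Sierpiński topos $\mathbf{Set}^{\to}$ has a patching map.*

*Proof.* Write objects as functions $c_1\to c_0$, $x\mapsto x'$. At level $0$, let $\operatorname{pat}(x,s,y)$ be $x$ if $s=\top$, and $y$ otherwise. At level $1$, let it be $x$ if $s=\top$, or if $s'=\top$ and $x'\neq y'$; let it be $y$ otherwise.

At level $1$ the chosen element maps to $x'$ when $s'=\top$ and to $y'$ otherwise, so this is a morphism. The first axiom is clear. If $s\le[x=y]$, then $s=\top$ forces $x=y$, and at level $1$, $s'=\top$ forces $x'=y'$. This gives the second axiom. ∎

### 6.2 Idempotency without choice

**Theorem 6.2.1.** *If every object of a Grothendieck topos $\mathcal E$ has a patching map, then the topological structure–semantics adjunction for $\mathcal B=\mathcal E^{\mathrm{op}}$ is idempotent.*

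*Proof.* We write composites, products and coproducts in $\mathcal B$. The set $\mathcal B(\Omega,Z)$ is the small complete lattice of subobjects of $Z$ in $\mathcal E$. Morphisms of $\mathcal B$ act on these lattices by inverse image, preserving all meets and joins. The operations $\top$, $\wedge$, $[-=-]$ and $\operatorname{pat}$ come from morphisms of $\mathcal B$, so they have their usual meaning in every model.

Take $U\colon\mathcal M\to\mathcal B$, $z$ and $\gamma\in\operatorname{Th}(\overline U)(z,c)$ as in Lemma 2.3.1(3). Below, $g$ ranges over points $z\to Um$, with the object $m$ understood as part of the data.

*Step 1: an operation that is true on $z$.* For each operation $\ell$ of $\operatorname{Th}(U)$ with arity $z$, put

$$\sigma_\ell(g)=[\,\ell(g)=g\circ\ell^z(1_z)\,],\qquad \sigma(g)=\bigwedge_\ell\sigma_\ell(g).$$

These are operations in $\operatorname{Th}(U)(z,\Omega)$, and $\sigma_\ell^z(1_z)=\top$. At any finite set of points $g$, the meet is attained by a small family of operations, and hence by their tuple. So $\sigma$ lies in the closure of the set of the $\sigma_\ell$. By (M3), $\sigma^z(1_z)=\top$.

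*Step 2: modalities.* For a finite set $K$ of points $g$, let $D_K\subseteq\mathcal B(z,U-)$ be the subfunctor that it generates. A *$K$-modality* is a natural transformation

$$\Psi\colon D_K\times\mathcal B(\Omega,U-)\to\mathcal B(\Omega,U-)\quad\text{with}\quad\Psi(g,\top)=\top.$$

The pointwise meet $\Box_K$ of all $K$-modalities is again a $K$-modality. Put $\theta_K(g)=\Box_K(g,\sigma(g))$. The second projection is a $K$-modality, and so is $(g,s)\mapsto\Psi(g,\Box_K(g,s))$ for any $K$-modality $\Psi$. Hence

$$\theta_K(g)\le\sigma(g),\qquad \theta_K(g)\le\Psi(g,\theta_K(g)).\tag{6}$$

*Step 3: a submodel.* Let $p$ be the product of $z$ and the codomains of the members of $K$. Let $P(b)$ consist of the pairs $(y_0,y)$, with $y_0\colon b\to z$ and $y\colon D_K\to\mathcal B(b,U-)$ natural, such that

$$\theta_K(g)\le[\,y(g)=gy_0\,]\quad\text{for all }g\in D_K .$$

Since $y$ is determined by its values on $K$, we may regard $P$ as a sieve on $p$. Both the naturality of $y$ and the displayed inequalities say that a point of $p$ equalises certain pairs of morphisms out of $p$. As $\mathcal B$ is complete and well-powered, $P$ is representable. It contains the $z$-point given by $y_0=1_z$ and $y(g)=g$.

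We check that $P$ is closed under each $\ell\in\operatorname{Th}(U)(b,b')$. Given $(y_0,y)\in P(b)$, the formula

$$\Psi(g,s)=\bigl[\,\ell(\operatorname{pat}(gy_0,s,y(g)))=\ell(gy_0)\,\bigr]$$

defines a $K$-modality. By (6) and the second patching axiom,

$$\theta_K(g)\le[\,\ell(y(g))=\ell(gy_0)\,].$$

Also, by the first part of (6),

$$\theta_K(g)\le\sigma_{\ell\circ Ly_0}(g)=[\,\ell(gy_0)=g\circ\ell^z(y_0)\,].$$

Together these show that $(\ell^z(y_0),\ell\circ y)\in P(b')$.

By Lemma 2.2.3(3), $P$ is closed under $\gamma$. Applying $\gamma$ to the $z$-point above gives

$$\theta_K(g)\le\delta(g)\quad(g\in K),\qquad\text{where }\delta(g)=[\,\gamma|(g)=g\circ\gamma_z(1_z)\,].$$

*Step 4: passing to the limit.* If $K\subseteq K'$, then $\Box_{K'}$ restricts to a $K$-modality, so $\Box_K\le\Box_{K'}$ on $D_K$. Define

$$\Box(g,s)=\bigvee_{K\ni g}\Box_K(g,s).$$

This is natural on $\mathcal M$, because the sets $K$ that contain both $g$ and a given image of $g$ are cofinal. So $\Box\in\operatorname{Th}(U)(z+\Omega,\Omega)$.

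On $\mathcal M$ we have $\Box(g,\top)=\top$ and $\Box(g,\sigma(g))\le\delta(g)$. Both are identities between operations, the second when written using $\wedge$. They therefore hold in $z$. By Step 1,

$$\top=\Box^z(1_z,\top)=\Box^z(1_z,\sigma^z(1_z))\le\delta^z(1_z)=[\,(\gamma|)^z(1_z)=\gamma_z(1_z)\,].$$

This is the condition of Lemma 2.3.1(3). ∎

**Corollary 6.2.2.** *The category $(\mathbf{Set}^{\to})^{\mathrm{op}}$ is complete, cocomplete and well-powered. Its adjunction is idempotent, but it does not satisfy inhabited choice.*

*Proof.* Idempotency follows from Lemma 6.1.2 and Theorem 6.2.1. In $\mathbf{Set}^{\to}$, the object $A=(\{0,1\}\xrightarrow{\mathrm{id}}\{0,1\})$ has the regular subobject $Q=(\{0\}\hookrightarrow\{0,1\})$. There is a constant morphism $A\to Q$. There is no retraction, because the fibre over $1$ is empty in $Q$ and not in $A$. ∎

## 7 Open questions

Theorem 5.1.1 answers Avery's question for all locally presentable bases. Corollary 6.2.2 shows that its criterion is not necessary for arbitrary complete and cocomplete bases. In that wider setting we have two different sufficient conditions, inhabited choice and patching, and no characterisation.

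**Question 7.1.** Is there an intrinsic description of all the complete, cocomplete and well-powered categories for which the adjunction is idempotent? Among opposites of Grothendieck toposes, are patching maps necessary?

The construction in Section 4 depends on infinite coproducts. It therefore says nothing about the finite settings that motivate Avery's analogy with profinite groups, and that also underlie the theory of profinite monads [4].

**Question 7.2.** Is the adjunction idempotent for the category of finite groups, or of finite abelian groups?
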